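# Disagreement, Networks, and Conventions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In network coordination games, and in markets where an asset is resold many times, a common prior pins down the ex ante expected action whatever the agents' information. We determine how close to common the priors must be for this to hold, and which conventions arise otherwise. Let $\beta$ be the weight on coordination. First, on every finite type space, the $\chi^2$-divergence between the average prior and the belief implicit in equilibrium play is at most $\beta/(1-\beta)$ times a network version of the squared Hellinger distance between priors. For every network this is sharp as $\beta\uparrow1$. Second, for given priors, we characterize all joint distributions of the state and the convention that information can produce as $\beta\uparrow1$. There is a phase transition when disagreement is of order $\sqrt{1-\beta}$. Below that scale, the conventions are those of a common prior. At that scale, they are the solutions of an explicit family of inequalities. Above it, every convention is possible.

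## 1. Introduction

Think of traders who each expect to resell an asset, or of firms that each want to match their partners' choices. Every agent puts a small weight $1-\beta$ on an uncertain fundamental and a large weight $\beta$ on what her network neighbors do. She must then forecast their forecasts of their own neighbors' forecasts, to a high order. The action on which such a group settles is a *convention*.

Golub and Morris (2020) asked how the convention depends on information, priors, and the network. For a fixed information structure, they expressed it through the stationary distribution of a Markov chain on signals, and they evaluated it in three settings. With a common prior over signals, it is the centrality-weighted average of the agents' prior expectations. With slight optimism about others' expectations, it is extreme. When one agent is much less informed than the rest, it is close to that agent's prior expectation.

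These findings leave two questions open. Priors are never exactly common, so how close must they be for the centrality formula to be reliable? And an analyst rarely knows who observes what, so what is the full set of conventions consistent with given priors and a given network? We answer both questions.

### A Square-Root Law

The centrality-weighted ex ante action is the expectation of the fundamental under some probability $q$, which we call the *effective prior*. Let $\bar\rho$ be the centrality-weighted average of the actual priors. Theorem 1 shows that, for every information structure and every $\beta$,

$$\chi^2(\bar\rho\,\|\,q)\le\frac{\beta}{1-\beta}\,D_\Gamma ,$$

where $D_\Gamma$ measures disagreement about signals. With two agents, $D_\Gamma$ is the squared Hellinger distance. The number of signals, the smallest probability, and the mixing time of the chain do not enter. As $\beta\uparrow1$, every $q$ allowed by the inequality occurs.

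The case $D_\Gamma=0$ is the centrality formula of Golub and Morris, which builds on Samet (1998). In the asset market, the inequality bounds the speculative premium by a distance between priors times the square root of the expected number of resales.

### The Set of All Conventions

We then take the priors as given and let the signals vary freely, with everyone agreeing on how signals are generated. Theorem 2 describes all the conventions that arise as $\beta\uparrow1$. Let $\tau$ be the largest difference between priors.

- If $\tau\ll\sqrt{1-\beta}$, a convention arises exactly when it is unbiased and weakly underreacts to the fundamental.
- If $\tau$ is of order $\sqrt{1-\beta}$, a convention arises exactly when it satisfies inequality (6) below. Some of these conventions are biased.
- If $\tau\gg\sqrt{1-\beta}$, every convention arises. This includes any fixed disagreement, even one about a payoff-irrelevant event.

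In the middle regime, the network enters through a quadratic form that centralities do not determine. Two networks with the same centralities can differ by an arbitrarily large factor in the disagreement they tolerate.

### Test Functions and a Balance Equation

The set of information structures has no bounded dimension, so we do not compute stationary distributions. To restrict play, we multiply each agent's first-order condition by a function of her own action and add up. To construct play, we give agents slightly different recommendations around a common random value. In the limit, all their first-order conditions reduce to one differential equation. A separation argument shows that the restrictions and the constructions meet exactly.

Section 2 sets out the model, and Section 3 defines the measures of disagreement. Sections 4 and 5 present the two theorems and relate them to earlier work. Section 6 concludes. Proofs not given in the text are in Appendix A.

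## 2. Model

### 2.1 The Information Structure

The set of agents $N$ and the set of states $\Theta$ are finite, and $|N|\ge2$. The *fundamental* is a function $y:\Theta\to[0,1]$, normalized so that $y(\theta_0)=0$ and $y(\theta_1)=1$ for some states $\theta_0,\theta_1$. Different states may have the same fundamental.

Agent $i$ observes a signal in a finite set $T^i$. Let $T=\prod_iT^i$. An *information structure* gives each agent a prior on $\Theta\times T$ under which every state and each of her own signals has positive probability. Its marginals on $\Theta$ and on $T$ are $\rho^i$ and $\mu^i$. We write $\mathbf E^i$ for her ex ante expectation and $E^i$ for her expectation given her signal.

There is a *common interpretation of signals* if the priors have the form $\rho^i(\theta)\eta(t\mid\theta)$ for a single *signal structure* $\eta:\Theta\to\Delta(T)$. Signals may be correlated given the state.

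### 2.2 The Network

The network is an irreducible row-stochastic matrix $\Gamma=(\gamma^{ij})$ with zero diagonal. The *centralities* are the entries of the positive probability vector $e$ with $e\Gamma=e$. The network is *reversible* if $e^i\gamma^{ij}=e^j\gamma^{ji}$ for all $i,j$. Put

$$L=\mathrm{Id}-\Gamma,\qquad \bar\rho=\sum_ie^i\rho^i .$$

The range of $L$ is $\{u\in\mathbb R^N:e\cdot u=0\}$.

### 2.3 The Game and the Effective Prior

Fix $\beta\in[0,1)$ and write $\delta=1-\beta$ throughout. Agent $i$ chooses $a^i\in[0,1]$ to minimize the expectation of $\delta(a^i-y)^2+\beta\sum_j\gamma^{ij}(a^i-a^j)^2$. Equilibrium requires

$$E^i\big[\delta(y-a^i)-\beta(La)^i\big]=0\qquad\text{for all }i. \tag{1}$$

Following Golub and Morris, define stochastic matrices with rows indexed by the disjoint union of the $T^i$:

$$B(t^i,t^j)=\gamma^{ij}\Pr{}^i(t^j\mid t^i),\qquad F(t^i,\theta)=\Pr{}^i(\theta\mid t^i).$$

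Then (1) reads $a=\delta Fy+\beta Ba$, and its unique solution is $a=\delta\sum_{n\ge0}\beta^nB^nFy$. The vector $B^nFy$ lists the average expectations of order $n+1$.

**Definition 1.** Let $\pi_0(t^i)=e^i\mu^i(t^i)$ and $\pi=\delta\sum_{n\ge0}\beta^n\pi_0B^n$. The *effective prior* is $q=\pi F\in\Delta(\Theta)$.

Thus $\sum_ie^i\mathbf E^ia^i=q\cdot y$ for every fundamental $y$. Since $\pi_0F=\bar\rho$, we have $q\ge\delta\bar\rho>0$.

The information structure and the network are *jointly connected* if $B$ is irreducible. In that case, as $\beta\uparrow1$, every action converges to the *consensus expectation* $pFy$, where $p$ is the stationary distribution of $B$ (Golub and Morris, 2020, Proposition 1). We use joint connectedness only in Proposition 1.

## 3. Measuring Disagreement in a Network

### 3.1 Network Disagreement

For $w\in\mathbb R^N_+$, let

$$I(w)=\sup_{b\in(0,\infty)^N}\ \sum_{i,j}e^iw^i\gamma^{ij}\Big(1-\frac{b^j}{b^i}\Big).$$

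This is the functional of Donsker and Varadhan (1975) for the chain $\Gamma$, evaluated at the measure $(e^iw^i)_i$.

**Definition 2.** The *network disagreement* of probabilities $\mu=(\mu^i)_{i\in N}$ on a finite set is $D_\Gamma(\mu)=\sum_tI\big((\mu^i(t))_{i\in N}\big)$.

Let $H^2(\mu^i,\mu^j)=1-\sum_t\sqrt{\mu^i(t)\mu^j(t)}$ be the squared Hellinger distance.

**Fact 1.** *We have*

$$\sum_{i,j}e^i\gamma^{ij}H^2(\mu^i,\mu^j)\ \le\ D_\Gamma(\mu)\ \le\ 1-\sum_t\prod_i\mu^i(t)^{e^i}.$$

*The first inequality is an equality for reversible networks, and the second for directed cycles. Under a common interpretation of signals, $D_\Gamma(\mu)\le D_\Gamma((\rho^i)_i)$.*

In particular, $D_\Gamma(\mu)=0$ exactly when the $\mu^i$ coincide.

### 3.2 Small Disagreements

For $v,u\in\mathbb R^N$, define

$$\mathcal E(v,u)=\sum_ie^iv^i(Lu)^i,\qquad \|v\|_\Gamma^2=\max_u\ \{2\mathcal E(v,u)-\mathcal E(u,u)\}.$$

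The form $\mathcal E$ vanishes when either argument is constant, and $\mathcal E(u,u)=\frac12\sum_{i,j}e^i\gamma^{ij}(u^i-u^j)^2$. The maximum is therefore attained at a unique $u=Wv$ with $e\cdot u=0$. The map $W$ is linear. Rescaling $u$ shows that, for $c>0$,

$$\mathcal E(v,Wv)=\mathcal E(Wv,Wv)=\|v\|_\Gamma^2,\qquad \max_u\{-\mathcal E(v,u)-c\,\mathcal E(u,u)\}=\frac{\|v\|_\Gamma^2}{4c}. \tag{2}$$

Taking $u=v$ gives $\|v\|_\Gamma^2\ge\mathcal E(v,v)$. So $\|\cdot\|_\Gamma^2$ is a nonnegative quadratic form that vanishes exactly on constants.

**Example 1.** If $\Gamma$ is reversible, then $\mathcal E$ is symmetric and $\|v\|_\Gamma^2=\mathcal E(v,v)$. Only differences between neighbors count. If $\Gamma$ is a directed cycle, maximizing over the increments $u^i-u^{i+1}$ gives $\|v\|_\Gamma^2=2\sum_ie^i(v^i-e\cdot v)^2$. Differences between distant agents then count in full.

Take $n\ge3$ agents on a circle and $v^i=\cos(2\pi i/n)$. If each weights her two neighbors equally, $\|v\|_\Gamma=\sin(\pi/n)$. If each weights only her clockwise neighbor, $\|v\|_\Gamma=1$. Centralities are uniform in both networks.

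## 4. A Square-Root Law

### 4.1 The Inequality

Write $\chi^2(\rho\,\|\,q)=\sum_\theta(\rho(\theta)-q(\theta))^2/q(\theta)=\sum_\theta\rho(\theta)^2/q(\theta)-1$.

**Theorem 1.** *Fix any network.*

*(a) For every information structure and every $\beta\in[0,1)$,*

$$\chi^2(\bar\rho\,\|\,q)\le\frac{\beta}{1-\beta}\,D_\Gamma(\mu). \tag{3}$$

*(b) Let $\rho,q^*\in\Delta(\Theta)$ have full support. For $\beta$ near $1$, there are information structures with $\rho^i=\rho$ and $|T^i|=|\Theta|$ for all $i$ such that, as $\beta\uparrow1$,*

$$q\to q^*\qquad\text{and}\qquad\frac{\beta}{1-\beta}D_\Gamma(\mu)\to\chi^2(\rho\,\|\,q^*).$$

*Proof of (a).* Let $z:\Theta\to(0,\infty)$, and let $b$ solve (1) with $z$ in place of $y$. Then $b>0$. Divide agent $i$'s equation by $b^i(t^i)$, apply $\mathbf E^i$, and sum with weights $e^i$:

$$\delta\Big(\sum_ie^i\,\mathbf E^i\frac{z}{b^i}-1\Big)=\beta\sum_{t\in T}\sum_{i,j}e^i\mu^i(t)\gamma^{ij}\Big(1-\frac{b^j(t^j)}{b^i(t^i)}\Big)\le\beta D_\Gamma(\mu).$$

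By the Cauchy–Schwarz inequality,

$$\big(\bar\rho\cdot\sqrt z\big)^2\le\Big(\sum_ie^i\,\mathbf E^i\frac z{b^i}\Big)\Big(\sum_ie^i\,\mathbf E^ib^i\Big)\le\Big(1+\frac\beta\delta D_\Gamma(\mu)\Big)\,q\cdot z .$$

The effective prior does not depend on $z$, so we may take $z=(\bar\rho/q)^2$. Then $\bar\rho\cdot\sqrt z=q\cdot z=1+\chi^2(\bar\rho\,\|\,q)$, and (3) follows. ∎

Since $|q\cdot y-\bar\rho\cdot y|^2\le\chi^2(\bar\rho\,\|\,q)\operatorname{Var}_q(y)$, we obtain

$$\Big|\sum_ie^i\mathbf E^ia^i-\sum_ie^i\mathbf E^iy\Big|\le\frac12\sqrt{\frac{\beta D_\Gamma(\mu)}{1-\beta}}. \tag{4}$$

In the asset market of Golub and Morris, actions are prices, and $\beta/(1-\beta)$ is the expected number of resales. Inequality (4) then bounds the speculative premium.

### 4.2 Tightness

Suppose that agents share the prior $\rho$ over states, and that the right side of (3) is at most $\kappa$. By Theorem 1, the effective priors possible as $\beta\uparrow1$ form exactly the ball $\{q:\chi^2(\rho\,\|\,q)\le\kappa\}$. With $\kappa=1$, an event of agreed probability $1/2$ can receive effective probability up to $1/2+1/\sqrt8\approx0.85$. An arbitrarily unlikely event can receive effective probability $1/2$.

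In the structures that prove (b), all agents are told the state except on an event of probability $O(1-\beta)$. On that event one agent is misinformed, and the agents disagree about how likely this is.

### 4.3 Related Results

Samet (1998) characterized exact common priors by iterated expectations. Golub and Morris (2017) determine when limit expectations separate into centralities and pseudopriors. Cerreia-Vioglio, Corrao, and Lanzani (2023) extend Samet's theorem and its use in coordination games beyond expected utility. Theorem 1 concerns approximately common priors and is uniform over type spaces.

Two earlier results also quantify departures from a common prior. Hellman (2013) bounds the commonly known gains from a bet by a distance from a common prior. Oyama and Tercieux (2012) bound the strategic impact of a small-probability event by a measure of discrepancy between priors. Neither gives the tradeoff between disagreement and the coordination motive in (3). The device of dividing a Markov equation by a positive function is that of Donsker and Varadhan (1975).

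## 5. The Set of All Conventions

Theorem 1(b) chooses the form of the disagreement. We now take the priors over states as given and vary only the information.

### 5.1 Framework

Assume a common interpretation of signals. Fix a sequence $\beta_k\uparrow1$ and priors $\rho^i_k$ that converge to full-support limits. Constant sequences of priors are allowed. Let $\rho=\lim_k\bar\rho_k$, and define the *scaled disagreement* $h_k:\Theta\to\mathbb R^N$ by

$$\rho^i_k(\theta)=\bar\rho_k(\theta)\Big(1+\sqrt{1-\beta_k}\ h_k^i(\theta)\Big). \tag{5}$$

Along a subsequence, either $h_k$ converges or $|h_k|=\max_{i,\theta}|h^i_k(\theta)|$ tends to infinity.

**Definition 3.** A *convention* is a family $\sigma=(\sigma_\theta)_{\theta\in\Theta}$ of probability distributions on $[0,1]$. It is *attainable* if there are finite signal structures $\eta_k$ under which, conditional on each $\theta$, the equilibrium action profile converges in distribution to $(X,\dots,X)$ with $X\sim\sigma_\theta$.

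Equilibrium is unique for each $k$, so this definition involves no equilibrium selection. We write $\mathbb E$ for expectation when $\theta\sim\rho$ and $X\sim\sigma_\theta$.

### 5.2 The Characterization

**Theorem 2.**

*(a) Suppose $h_k\to h$. Under any sequence of signal structures, differences between agents' actions tend to zero in probability. A convention is attainable if and only if*

$$\mathbb E\big[\varphi(X)(X-y)\big]\ \le\ \frac14\,\mathbb E\left[\frac{\varphi(X)^2}{\varphi'(X)}\,\big\|h(\theta)-\mathbb E[h(\theta)\mid X]\big\|_\Gamma^2\right] \tag{6}$$

*for every $\varphi\in C^1[0,1]$ with $\varphi'>0$.*

*(b) Suppose $|h_k|\to\infty$. Then every convention is attainable.*

The left side of (6) measures bias and overreaction. The right side measures the disagreement that the convention leaves unresolved. Given $h$, the network enters only through $\|\cdot\|_\Gamma$. If each $h(\theta)$ is a multiple of the vector in Example 1, the two-way circle needs about $n/\pi$ times as much disagreement as the one-way circle to produce the same conventions.

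**Corollary 1.** *If $h_k\to0$, a convention is attainable if and only if*

$$\mathbb EX=\mathbb Ey\qquad\text{and}\qquad\mathbb E\big[(y-X)\mathbf 1\{X>x\}\big]\ge0\ \text{ for all }x. \tag{7}$$

*If $h_k\to h\ne0$, condition (7) still characterizes the attainable conventions that take finitely many values.*

Condition (7) allows $X=\mathbb Ey$ and $X=y$. It also allows $X=(y+\mathbb Ey)/2$, which reveals the fundamental but moves only halfway toward it.

**Corollary 2.** *The left side of (4) tends to zero uniformly over signal structures if and only if*

$$\max_{i,j,\theta}|\rho^i_k(\theta)-\rho^j_k(\theta)|=o\big(\sqrt{1-\beta_k}\big).$$

So the threshold is the same for every network and every direction of disagreement.

### 5.3 Key Steps in the Proof

We outline the argument here and give it in full in Appendices A.3–A.6.

Draw $X$ given $\theta$, and privately recommend the action $X+\sqrt\delta\,u^i$ to agent $i$, where $u$ has mean zero given $X$. Expand (1) to order $\delta$ and average over agents with weights $e^i$. The result is a balance equation in the value $x$ of the convention:

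$$m(x)+J(x)+A'(x)=0. \tag{8}$$

Each of $m$, $J$, and $A$ is a conditional mean given $X=x$, multiplied by the density of $X$. The term $m$ comes from $y-x$ and is the pull of the fundamental. The term $A$ comes from $\mathcal E(u,u)$ and measures miscoordination. The term $J$ comes from $-\mathcal E(h,u)$. It is a drift created by placing an agent below her neighbors in the states she finds relatively likely.

Let $v$ be the corresponding term for $\|h-\mathbb E[h\mid X]\|_\Gamma^2$. By (2), the feasible pairs are those with $A\ge0$ and $J^2\le Av$. Multiplying (8) by $\varphi$ and integrating by parts gives (6), because $\varphi J-\varphi'A\le\varphi^2v/(4\varphi')$.

Conversely, separation shows that (6) yields an approximate solution of (8). A correction of order $\delta$ to the recommendations then makes each agent's own condition hold approximately. The equilibrium is uniformly close to the recommendations.

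This accounts for the square root. Disagreement of size $\tau$ acts on differences in actions of size $\sqrt\delta$. It accumulates over about $1/\delta$ orders of expectation, for a total effect of $\tau/\sqrt\delta$.

### 5.4 Discussion

*Taking the Limits in the Other Order.* In Theorem 2 the signal structure may change with $\beta$. With fixed unequal priors, the convention is also unrestricted if we first fix the signal structure and then let $\beta\uparrow1$.

**Proposition 1.** *Fix any network and full-support priors $(\rho^i)_i$ that are not all equal. Every number in $(0,1)$ is the consensus expectation of some finite, jointly connected structure with these priors and a common interpretation of signals.*

*Related Results.* Asking what can happen across all information structures follows Bergemann and Morris (2013), who answer the question for quadratic games with normal uncertainty and a common prior. Our multipliers on first-order conditions are dual certificates in the sense of Smolin and Yamashita (2026). The order-$\delta$ correction is the corrector method of diffusion approximation (Papanicolaou, Stroock, and Varadhan, 1977).

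That higher-order beliefs can produce extreme outcomes is known from Rubinstein (1989) and Weinstein and Yildiz (2007). For heterogeneous priors it appears in Oyama and Tercieux (2012), in Han and Kyle (2018), and in the contagion of optimism of Golub and Morris (2020). The proof of Proposition 1 uses a ladder of signals of the kind familiar from this literature. Theorem 2 identifies the scale at which contagion begins and the exact set of outcomes at that scale.

## 6. Concluding Discussion

*When Is a Common Prior a Good Approximation?* The relevant quantity is $D_\Gamma/(1-\beta)$. If it is small, the centrality formula for the ex ante action is accurate whatever agents observe. If disagreement about states makes it diverge, priors and the network place no restriction on the convention. A prediction then needs assumptions about information.

*Scope.* Inequality (3) holds at every $\beta$. Its sharpness and Theorem 2 are statements about the limit $\beta\uparrow1$. The constructions use correlated signals, and we do not claim that conditionally independent signals suffice. Theorem 2(b) says that all coordinated outcomes are attainable, but not that all limiting play is coordinated. All the results use linear best responses.

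## Appendix A. Omitted Proofs

### A.1 Proof of Fact 1

Write $I(w)=e\cdot w-M(w)$, where $M(w)=\inf_b\sum_{i,j}e^i\gamma^{ij}w^ib^j/b^i$. The weights $e^i\gamma^{ij}$ have both marginals equal to $e$. For $w>0$, the weighted AM–GM inequality and the choice $b=\sqrt w$ give

$$\prod_i(w^i)^{e^i}\le M(w)\le\sum_{i,j}e^i\gamma^{ij}\sqrt{w^iw^j}. \tag{9}$$

For reversible $\Gamma$, pairing the terms $(i,j)$ and $(j,i)$ shows that the upper bound is exact. On a directed cycle, $b$ can be chosen to make all the $w^ib^{i+1}/b^i$ equal, so the lower bound is exact.

If $w$ has zero entries, the lower bounds on $M$ hold by the same arguments. The upper bounds follow from $M(w)\le M(w+s\mathbf 1)$ as $s\downarrow0$. Summing over $t$ gives the stated inequalities and equalities.

Finally, $I$ is a supremum of linear functions, hence sublinear. So $I((\mu^i(t))_i)\le\sum_\theta\eta(t\mid\theta)I((\rho^i(\theta))_i)$. Summing over $t$ gives the last claim. ∎

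### A.2 Proof of Theorem 1(b)

Let $\ell=q^*/\rho$. For pairs of states with $\ell(\theta)<1<\ell(\theta')$, choose numbers $n(\theta,\theta')\ge0$ with row sums $\rho(\theta)-q^*(\theta)$ and column sums $q^*(\theta')-\rho(\theta')$.

*Weights for a pair.* Fix a pair with $n(\theta,\theta')>0$. Let $s=\ell(\theta)/\ell(\theta')$. Put $b^1=s$, and $b^i=1$ for $i\ne1$. The continuous-time chain with rates $\gamma^{ij}b^j/b^i$ is irreducible. Hence there is a positive vector $w=w_{\theta\theta'}$ such that the flow $e^iw^i\gamma^{ij}b^j/b^i$ is balanced at every agent.

Scale $w$ so that the flow into agent 1, and hence the flow out of agent 1, equals $\Phi=n(\theta,\theta')/(\ell(\theta')-\ell(\theta))$. Then

$$\sum_{i\ne1}e^iw^i\gamma^{i1}=\Phi/s,\qquad e^1w^1=\Phi s. \tag{10}$$

The objective defining $I(w)$ is concave in $\log b$, and balance is its first-order condition. So $b$ attains the supremum, and

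$$I(w)=\Phi\,\frac{(1-s)^2}{s}=n(\theta,\theta')\Big(\frac1{\ell(\theta)}-\frac1{\ell(\theta')}\Big). \tag{11}$$

*The information structure.* Each $T^i$ is a copy of $\Theta$. For each pair, agent $i$ assigns probability $\delta w^i_{\theta\theta'}$ to the following event: the state is $\theta$, agent 1 sees $\theta'$, and the others see $\theta$. She assigns the rest of $\rho(\theta)$ to the event that the state is $\theta$ and everyone sees $\theta$. This is a valid prior for small $\delta$.

By (9), each unanimous signal profile contributes $O(\delta^2)$ to $D_\Gamma(\mu)$. By (11),

$$D_\Gamma(\mu)/\delta\to\sum_\theta\frac{\rho(\theta)-q^*(\theta)}{\ell(\theta)}=\chi^2(\rho\,\|\,q^*).$$

*The effective prior.* We have $\pi=\delta\pi_0+\beta\pi B$. As $\delta\to0$, $B$ converges to the matrix that moves between agents according to $\Gamma$ and keeps the signal label fixed. Every limit point of $\pi$ is invariant for this matrix. It therefore has the form $e^ix(\theta)$ with $x\in\Delta(\Theta)$, and $q\to x$ along the same subsequence.

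Sum $\pi=\delta\pi_0+\beta\pi B$ over the signals with a given label, divide by $\delta$, and pass to the limit. By (10) we get $x=\rho+xG$. Here $G$ is the Markov generator with rates

$$G(\theta,\theta')=\frac{\Phi}{s\rho(\theta)},\qquad G(\theta',\theta)=\frac{\Phi s}{\rho(\theta')}$$

for each pair. Under $q^*$, the net flow from $\theta$ to $\theta'$ is $\ell(\theta)\Phi/s-\ell(\theta')\Phi s=n(\theta,\theta')$. Hence $q^*=\rho+q^*G$. Since $\mathrm{Id}-G$ is invertible, $x=q^*$. ∎

### A.3 Proof of Theorem 2(a): Coordination and Necessity

Take any signal structures $\eta_k$. Let $\mathbf E_k$ be expectation under $\bar\rho_k$ and $\eta_k$. Fix $\varphi$ as in the theorem and a continuous $\psi:[0,1]\to\mathbb R^N$. For $a\in[0,1]^N$, put

$$G_k(\theta,a)=\frac1\delta\sum_ie^i\big(1+\sqrt\delta h^i_k(\theta)\big)\big(\varphi(a^i)+\sqrt\delta\psi^i(a^i)\big)\big(\delta(y-a^i)-\beta(La)^i\big).$$

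By (1) and (5), $\mathbf E_kG_k=0$ at equilibrium. Write $a=x\mathbf 1+\sqrt\delta\,u$, where $x=e\cdot a$. Then

$$\begin{aligned}G_k={}&\sum_ie^i\varphi(a^i)(y-a^i)-\frac\beta\delta\sum_{i,j}e^i\gamma^{ij}\varphi(a^i)(a^i-a^j)\\&-\beta\sum_ie^i\big(h^i_k\varphi(a^i)+\psi^i(a^i)\big)(Lu)^i+O\big(\sqrt\delta(1+|u|)\big).\end{aligned}$$

Since $e\Gamma=e$, we have $\sum_{i,j}e^i\gamma^{ij}\int_{a^j}^{a^i}\varphi=0$. Subtracting this and applying Taylor's theorem gives

$$\frac1\delta\sum_{i,j}e^i\gamma^{ij}\varphi(a^i)(a^i-a^j)=\frac12\sum_{i,j}e^i\gamma^{ij}\varphi'(x^{ij})(u^i-u^j)^2$$

for some $x^{ij}$ between $a^i$ and $a^j$. Now $\min\varphi'>0$ and $e\cdot u=0$. So there are constants $c,C>0$ with $G_k\le C-c|u|^2$ for all large $k$. It follows that $\mathbf E_k|u|^2\le C/c$, which proves that differences between actions vanish.

Define the continuous function

$$G(\theta,x)=\varphi(x)(y-x)+\frac{\|\varphi(x)h(\theta)+\psi(x)\|_\Gamma^2}{4\varphi'(x)}.$$

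Choose $R$ with $C-cR^2\le\min G$. Then $G_k\le G$ where $|u|>R$. Uniformly where $|u|\le R$, (2) gives

$$G_k=\varphi(x)(y-x)-\varphi'(x)\mathcal E(u,u)-\mathcal E\big(\varphi(x)h+\psi(x),u\big)+o(1)\le G+o(1).$$

Thus every subsequential limit of play satisfies $\mathbb EG(\theta,X)\ge0$. Letting $\psi(X)$ approach $-\varphi(X)\mathbb E[h\mid X]$ in $L^2$ gives (6). ∎

### A.4 Two Tools for the Constructions

The first tool turns approximate solutions into equilibria. Let $\Lambda$ be a compact interval, and let $g_\theta$ be smooth, strictly positive probability densities on $\Lambda$. Put $f^i_\theta=\rho^i_k(\theta)g_\theta$ and $f^i=\sum_\theta f^i_\theta$. Let $\zeta=\pm1$ be an independent fair coin, and let $\langle\cdot\rangle$ denote the average over $\zeta$.

**Lemma 1.** *Let $d=d_k(x,\theta,\zeta)\in\mathbb R^N$ be smooth in $x$, vanish near the endpoints of $\Lambda$, and have $C^2$ norm $O(\sqrt\delta)$. Define*

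$$R^i_k(x)=\sum_\theta f^i_\theta\,(y(\theta)-x)-\frac1\delta\sum_\theta f^i_\theta\big\langle(Ld)^i\big\rangle+\frac1\delta\Big(\sum_\theta f^i_\theta\big\langle d^i(Ld)^i\big\rangle\Big)'.$$

*Suppose $|R^i_k|\le rf^i$ on $\Lambda$ for all $i$ and all large $k$. Let $Z$ have density $g_\theta$ given $\theta$. Then there are finite-valued signals, functions of $(\theta,Z,\zeta)$, under which equilibrium actions satisfy $\max_i|a^i-Z|\le r+o(1)$ with probability one.*

*Proof.* Let $\alpha=Z\mathbf 1+d(Z,\theta,\zeta)$. For large $k$, the map $x\mapsto z=x+d^i(x,\theta,\zeta)$ is a diffeomorphism of $\Lambda$. It carries a signed density $g$ to $g(x)/(1+(d^i)'(x))$. We have $x=z-d^i(z)+O(\delta)$ and $(d^i)'(x)=(d^i)'(z)+O(\delta)$. So the image density is

$$g(z)-(gd^i)'(z)+O\big(\delta\|g\|_{C^2}\big).$$

Apply this to $g=f^i_\theta$ and to $g=f^i_\theta(Ld)^i$, whose $C^2$ norm is $O(\sqrt\delta)$. Let $\xi^i(\alpha)=\delta(y-\alpha^i)-\beta(L\alpha)^i$. Summing over $\theta$ and averaging over $\zeta$ gives, uniformly in $z$,

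$$\mathbf E^i\big[\xi^i(\alpha)\mid\alpha^i=z\big]=\delta\,\frac{R^i_k(z)+O(\sqrt\delta)}{f^i(z)+O(\sqrt\delta)}.$$

Let agent $i$'s signal $t^i$ be $\alpha^i$ rounded down to a multiple of $\delta^2$, and discard signals of probability zero. Rounding changes $\xi^i$ by $O(\delta^2)$. Conditioning on $t^i$ averages the last display. So $|E^i\xi^i(t)|\le\delta(r+o(1))$ at every signal.

View $t$ as the strategy profile in which each agent plays her signal. The numbers $E^i\xi^i(t)$ are the entries of $\delta Fy+\beta Bt-t=(\mathrm{Id}-\beta B)(a-t)$. The inverse of $\mathrm{Id}-\beta B$ has sup norm $1/\delta$, so $\|a-t\|_\infty\le r+o(1)$. Finally, $t^i-Z=O(\sqrt\delta)$. ∎

The second tool smooths a convention $\sigma$. Fix $\varepsilon\in(0,1/4)$ and let $\Lambda=[-2\varepsilon,1+2\varepsilon]$. Let $K$ be a smooth even probability density supported in $[-\varepsilon,\varepsilon]$. Let $\omega:\Lambda\to[0,1]$ be smooth, equal to $1$ on $[-\varepsilon,1+\varepsilon]$, and zero near the endpoints of $\Lambda$. With $l(x)=(x+2\varepsilon)/(1+4\varepsilon)$, define

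$$r_\theta(x)=\varepsilon+l(x)\mathbf 1\{\theta=\theta_1\}+(1-l(x))\mathbf 1\{\theta=\theta_0\},$$

$$g_\theta(x)=(1-\varepsilon)(K*\sigma_\theta)(x)+\varepsilon\Big(c\,\frac{r_\theta(x)}{\rho(\theta)}+c_\theta K\big(x-y(\theta)\big)\Big).$$

Here $c>0$ is small, and $c_\theta\ge0$ makes the bracket integrate to one. The $g_\theta$ are smooth positive densities on $\Lambda$, and they converge weakly to $\sigma_\theta$ as $\varepsilon\downarrow0$.

Put $f_\theta=\rho(\theta)g_\theta$ and $f=\sum_\theta f_\theta$. Define a signed measure $m$ on $[0,1]$ by $\int\varphi\,dm=\mathbb E[\varphi(X)(y-X)]$.

**Lemma 2.** *There is a constant $C$, independent of $\varepsilon$ and $k$, such that*

$$\Big|\sum_\theta f_\theta\,(y(\theta)-x)-(1-\varepsilon)K*m\Big|\le C\varepsilon f\quad\text{on }\Lambda, \tag{12}$$

$$\Big|\sum_\theta f^i_\theta\,(y(\theta)-x)\Big|\le C\varepsilon f^i\quad\text{on }\Lambda\setminus[-\varepsilon,1+\varepsilon]. \tag{13}$$

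*Proof.* For (12), treat the three parts of $g_\theta$ separately. In the first, convolution moves $X$ by at most $\varepsilon$. In the second, $\sum_\theta r_\theta\ge1$, while $\sum_\theta r_\theta(y(\theta)-x)=l(x)-x+O(\varepsilon)=O(\varepsilon)$. In the third, $|y(\theta)-x|\le\varepsilon$.

On the set in (13), only the second part is present. For $x>1+\varepsilon$, we have $r_{\theta_1}\ge1$, $r_\theta\le2\varepsilon$ for $\theta\ne\theta_1$, and $|y(\theta_1)-x|\le2\varepsilon$. The ratios $\rho^i_k/\rho$ are bounded above and away from zero, so (13) follows. The case $x<-\varepsilon$ is symmetric. ∎

To prove that $\sigma$ is attainable, it now suffices to verify, for each fixed $\varepsilon$, the hypothesis of Lemma 1 with $r=C\varepsilon$ and $C$ independent of $\varepsilon$. Letting $\varepsilon$ tend to zero slowly with $k$ then gives the required signal structures.

### A.5 Proof of Theorem 2(a): Sufficiency

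Define a measure $v$ on $[0,1]$ by $\int\varphi\,dv=\mathbb E\big[\varphi(X)\|h-\mathbb E[h\mid X]\|_\Gamma^2\big]$. Condition (6) says that

$$\int\varphi\,dm+\int\frac{\varphi^2}{4\varphi'}\,dv\ge0\qquad\text{whenever }\varphi'>0. \tag{14}$$

*Step 1: Solving the balance equation approximately.* Consider pairs of measures $(A,J)=(c^2v+A_0,\ cv)$, where $c\in C[0,1]$ and $A_0$ is a finite nonnegative measure on $[0,1]$. These pairs form a convex set, because $c\mapsto c^2$ is convex. We claim that

$$\inf_{(A,J)}\big\|K*m+K*J+(K*A)'\big\|_\infty=0. \tag{15}$$

Suppose not. By the Hahn–Banach theorem, there are $c_0>0$ and a finite signed measure $\nu$ on $\Lambda$ against which each of these functions integrates to at most $-c_0$. With the smooth function $\varphi_0=K*\nu$, this says

$$\int\varphi_0\,dm+\int\varphi_0\,dJ-\int\varphi_0'\,dA\le-c_0\qquad\text{for all }(A,J).$$

Taking $A_0$ to be a large point mass shows that $\varphi_0'\ge0$ on $[0,1]$. For $s>0$, put $\varphi(x)=\varphi_0(x)+sx$, and take $c=\varphi/(2\varphi')$ and $A_0=0$. The left side of (14) equals

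$$\int\varphi\,dm+\int(\varphi c-\varphi'c^2)\,dv\le-c_0+s\int x\,dm+s\int(xc-c^2)\,dv\le-c_0+s\Big(1+\frac{v([0,1])}4\Big).$$

This is negative for small $s$, a contradiction. So (15) holds.

Choose a pair for which the norm in (15) is at most $\varepsilon\min f$. Put $\tilde A=(1-\varepsilon)K*A$ and $\tilde J=(1-\varepsilon)K*J$. Both are smooth and supported in $[-\varepsilon,1+\varepsilon]$. Let

$$\bar h=\frac1f\sum_\theta f_\theta h(\theta),\qquad\tilde v=\sum_\theta f_\theta\|h(\theta)-\bar h\|_\Gamma^2 .$$

Conditional means minimize mean squared distance, so $\tilde v\ge(1-\varepsilon)K*v$. The Cauchy–Schwarz inequality then gives $\tilde J^2\le\tilde A\tilde v$.

By (5), $e\cdot h(\theta)=0$ for each $\theta$, and $\mathbb Eh=0$. So if $h\neq0$, some difference $h(\theta)-h(\theta')$ is a nonconstant vector, and $\tilde v>0$ on $\Lambda$. In that case put $\tilde c=\tilde J/\tilde v$. If $h=0$, put $\tilde c=0$. In both cases $\tilde c$ is smooth, $\tilde c\tilde v=\tilde J$, and $\tilde c^2\tilde v\le\tilde A$.

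*Step 2: The recommendations.* Choose $s>0$ with $s|(\omega^2)'|\le\varepsilon\min f$, and a vector $u_0$ with $\mathcal E(u_0,u_0)=1$. Define

$$u(x,\theta,\zeta)=-\tilde c\,W\big(h(\theta)-\bar h\big)+\zeta\,\omega\sqrt{\frac{\tilde A-\tilde c^2\tilde v+s}{f}}\ u_0 .$$

This is smooth and vanishes near the endpoints of $\Lambda$. By (2),

$$-\sum_\theta f_\theta\big\langle\mathcal E(h,u)\big\rangle=\tilde J,\qquad\sum_\theta f_\theta\big\langle\mathcal E(u,u)\big\rangle=\tilde A+s\omega^2 .$$

Let

$$Y^i=-\sum_\theta f_\theta h^i\big\langle(Lu)^i\big\rangle+\Big(\sum_\theta f_\theta\big\langle u^i(Lu)^i\big\rangle\Big)'.$$

Then $e\cdot Y=\tilde J+\tilde A'+s(\omega^2)'$. The vector $Y-(e\cdot Y)\mathbf 1$ lies in the range of $L$. So there is a smooth $w(x)\in\mathbb R^N$, vanishing near the endpoints, with $fLw=Y-(e\cdot Y)\mathbf 1$.

Define $u_k$ like $u$, but with $\bar h$ computed from the weights $\bar\rho_k(\theta)g_\theta$. Then $u_k\to u$ in $C^2$, and $\sum_\theta\bar\rho_k(\theta)g_\theta\langle u_k\rangle=0$. Take

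$$d_k=\sqrt\delta\,u_k+\delta w .$$

*Step 3: The residual.* By (5) and the centering of $u_k$, the term of order $\delta^{-1/2}$ in $R^i_k$ vanishes. Hence, uniformly on $\Lambda$,

$$R^i_k\to\sum_\theta f_\theta\,(y(\theta)-x)+Y^i-f(Lw)^i=\sum_\theta f_\theta\,(y(\theta)-x)+\tilde J+\tilde A'+s(\omega^2)'.$$

By (12) and the choices above, the limit is at most $(C+2)\varepsilon f$ in absolute value. Since $f^i\to f$ uniformly, Lemma 1 applies with $r=(C+3)\varepsilon$. ∎

### A.6 Proof of Theorem 2(b)

Smooth an arbitrary convention as in Appendix A.4. Let $\tau=\max_{i,j,\theta}|\rho^i_k(\theta)-\rho^j_k(\theta)|$. By (5), $\tau/\sqrt\delta\to\infty$. Define the posteriors $p^i_\theta=f^i_\theta/f^i$, collect them in vectors $p_\theta\in\mathbb R^N$, and put

$$\tilde p_\theta=p_\theta-(e\cdot p_\theta)\mathbf 1,\qquad V=\sum_\theta\|\tilde p_\theta\|_\Gamma^2 .$$

The $g_\theta$ are smooth and positive. So the posterior, as an element of $C^2(\Lambda)$, is a Lipschitz function of the prior. The prior is also a Lipschitz function of the posterior at $x$, uniformly in $x$. Hence $\tilde p_\theta=O(\tau)$ in $C^2$, and $V\ge c\tau^2$ for some $c>0$. It follows that $1/V=O(\tau^{-2})$ in $C^2$.

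Let

$$b^i=\omega\sum_\theta p^i_\theta\,(y(\theta)-x),\qquad u_\theta=\frac{e\cdot b}{V}\,W\tilde p_\theta .$$

By (2), $\sum_\theta\mathcal E(p_\theta,u_\theta)=e\cdot b$. So the vector with entries $b^i-\sum_\theta p^i_\theta(Lu_\theta)^i$ lies in the range of $L$. Write it as $Lw$, using a fixed linear right inverse of $L$ on its range.

Take $d=\delta(u_\theta+w)$. It vanishes near the endpoints of $\Lambda$, and its $C^2$ norm is $O(\delta/\tau)=o(\sqrt\delta)$. The last term of $R^i_k$ is therefore $o(1)$. By construction, $\sum_\theta p^i_\theta(Ld)^i=\delta b^i$. Thus

$$R^i_k=(1-\omega)\sum_\theta f^i_\theta\,(y(\theta)-x)+o(1).$$

By (13), Lemma 1 applies with $r=(C+1)\varepsilon$. ∎

### A.7 Proofs of the Corollaries

*Corollary 1.* We have

$$\mathbb E[\varphi(X)(y-X)]=\varphi(0)\,\mathbb E[y-X]+\int_0^1\varphi'(x)\,\mathbb E\big[(y-X)\mathbf 1\{X>x\}\big]\,dx .$$

The expectation under the integral is right-continuous in $x$. So (7) holds exactly when the left side of (6) is nonpositive for all admissible $\varphi$. This settles the case $h=0$.

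If $X$ takes finitely many values, we can keep $\varphi$ fixed at those values while making $\varphi'$ arbitrarily large there. The right side of (6) then tends to zero, so (6) is again equivalent to (7). ∎

*Corollary 2.* The stated condition is equivalent to $h_k\to0$. If it holds, Fact 1 gives $D_\Gamma(\mu)=O(\delta|h_k|^2)$ for every signal structure, and (4) applies.

Suppose it fails, and pass to a subsequence. If $|h_k|\to\infty$, the convention $X\equiv1$ is attainable, and $\mathbb Ey<1$. Otherwise $h_k\to h\ne0$, and it suffices to find a solution of (6) with $\mathbb EX>\mathbb Ey$.

Let $\bar y=\mathbb Ey$, and toss an independent fair coin. On heads, let $X_0=(y+\bar y)/2$. On tails, let $X_0$ be uniform on $[\bar y-r,\bar y+r]$ and independent of $\theta$. Then $\mathbb EX_0=\bar y$. For small $r$, $X_0$ lies in $[x_-,x_+]=[\bar y/2,(1+\bar y)/2]$.

For $x\in(x_-,x_+)$, the contribution of heads to $\mathbb E[(y-X_0)\mathbf 1\{X_0>x\}]$ is positive and takes finitely many values. The contribution of tails is at least $-r$. So for small $r$, this expectation is at least some $c_0>0$ throughout $(x_-,x_+)$.

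Let $X=X_0+s$ with $s>0$ small, and put $\varphi_\pm=\varphi(x_\pm+s)$. Then

$$\mathbb E[\varphi(X)(X-y)]\le s\varphi_+-c_0(\varphi_+-\varphi_-).$$

For $s\le c_0/2$, this is nonpositive unless $\varphi_->\varphi_+/2>0$. In that remaining case, the Cauchy–Schwarz inequality gives

$$\int_{\bar y+s-r}^{\bar y+s+r}\frac{\varphi^2}{\varphi'}\ \ge\ \frac{\varphi_+^2}{4}\cdot\frac{(2r)^2}{\varphi_+/2}=2r^2\varphi_+ .$$

On tails, $\mathbb E[h\mid X]=0$ almost surely. So the right side of (6) is at least $r\varphi_+\mathbb E\|h\|_\Gamma^2/8$. This exceeds $s\varphi_+$ once $s<r\,\mathbb E\|h\|_\Gamma^2/8$. ∎

### A.8 Proof of Proposition 1

Since the priors differ, there is a state $\theta^\circ$ such that $\lambda^i=\rho^i(\theta^\circ)/\rho^i(\theta_1)$ is not constant in $i$. The measure $(e^i\lambda^i)_i$ is then not invariant for $\Gamma$. So some $S\subset N$, a singleton or the complement of one, satisfies

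$$U_+:=\sum_{i\notin S,\,j\in S}e^i\lambda^i\gamma^{ij}\ >\ U_-:=\sum_{i\in S,\,j\notin S}e^i\lambda^i\gamma^{ij}\ >\ 0 .$$

Let $T^i=\{0,\dots,n\}$, take $s>0$ small, and define the signal structure as follows.

- In state $\theta_1$, for each $l=1,\dots,n$, everyone sees $l$ with probability $1/(2n)$.
- In state $\theta^\circ$, for each $l=0,\dots,n-1$, with probability $s$ the agents in $S$ see $l+1$ and the others see $l$.
- With all remaining probability, in every state, everyone sees $0$.

The matrix $B$ is irreducible. Let $s\downarrow0$. As in Appendix A.2, every limit point of its stationary distribution has the form $e^ix_l$, where $x$ is a probability on $\{0,\dots,n\}$.

The stationary flows between labels $l$ and $l+1$ are equal. Dividing them by $s$ and passing to the limit gives

$$x_lU_+=x_{l+1}U_-\quad(1\le l<n),\qquad c\,x_0=2nU_-x_1,$$

where $c>0$ does not depend on $n$. Hence $x_0=O\big(n(U_-/U_+)^{n-1}\big)$. As $s\downarrow0$, agents with positive labels become certain of $\theta_1$. So taking $n$ large and then $s$ small makes the consensus expectation arbitrarily close to $1$.

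Replacing $\theta_1$ by $\theta_0$ gives, on the same signal sets, a consensus expectation arbitrarily close to $0$. Every mixture of the two signal structures is jointly connected. The consensus expectation is continuous in the mixing weight, so it takes every intermediate value. ∎
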